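# How many phases? Sharp approximation rates for inhomogeneous phase-type distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albrecher and Bladt proved that matrix-Pareto distributions, and other inhomogeneous phase-type families, are weakly dense. We determine the exact rate. For positive densities of smoothness $s$ with the matching type of tail, $p$ phases achieve relative error $O((p\log p)^{-s/2})$ for the density and $O((p\log p)^{-(s+1)/2})$ for the survival function, uniformly on the half-line. Both rates are optimal, including the logarithm. Optimality holds among all Markov chains with $p$ transient states, even when the time change is also fitted. The main tool is a singular-value inequality for arbitrary finite Markov chains. It also shows that every phase-type density $h$ of order $p$ satisfies $t\,h(t)\le 30\sqrt p$.

## 1. Introduction

Let $\mathrm{PH}_p$ be the set of distribution functions $H(t)=1-\pi e^{tT}\mathbf 1$ of absorption times of Markov jump processes with at most $p$ transient states. Here $\pi$ is a probability vector and $T$ is a nonsingular sub-intensity matrix.

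A *clock* is a finite function $\Lambda(y)=\int_0^y\lambda$, with $\lambda$ positive and continuous on $(0,\infty)$ and $\Lambda(\infty)=\infty$. The inhomogeneous phase-type distributions of Albrecher and Bladt [3] with intensity matrix $\lambda(y)T$ form the class
$$\mathrm{IPH}_p(\Lambda)=\{H\circ\Lambda: H\in \mathrm{PH}_p\}.$$
The clocks $y$, $\log(1+y/\theta)$ and $y^\beta$ give the phase-type, matrix-Pareto and matrix-Weibull distributions. Multiplying a clock by a constant does not change the class.

Throughout, $f,g,h$ are the densities of $F,G,H$, and $\bar F=1-F$.

### 1.1 Previous results

*Denseness.* The main approximation theorem of [3] is Theorem 3.9 of the arXiv version; see also [2]. It says that matrix-Pareto distributions generated by Erlang mixtures are weakly dense. It gives no rate and no control of the tail. The paper argues informally that a clock matched to the tail gives parsimonious models.

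*Rates.* Nguyen [15] recently proved rates for Erlang mixtures. For bounded densities that are Hölder of order $s\le1$, and not necessarily positive, $p$ components give uniform error $O(p^{-s/2})$ on compact sets. His global rates are slower.

Lorentz [13, Theorem 1] approximated positive $C^s$ functions, for every $s$, by polynomials of degree $n$ with nonnegative Bernstein coefficients, with uniform error $O(n^{-s/2})$. Such polynomials in $e^{-t}$ give phase-type densities (Horváth and Vicario [10]). Combining these facts gives the rate $p^{-s/2}$ for the targets considered below. This is the best rate I can extract from the literature. Holtz, Nazarov and Peres [9, §6] showed that the converse of Lorentz's theorem is false, so this rate does not characterise smoothness.

*Obstructions.* A law in $\mathrm{PH}_p$ has squared coefficient of variation at least $1/p$ (Aldous and Shepp [4]). Also, $h(t)/t^{p-1}$ is nonincreasing (O'Cinneide [17], Yao [20]), which implies $t\,h(t)\le p$.

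In discrete time, Norris, Peres and Zhai [16] bounded the probability that a hitting time of an $n$-state chain equals $t$. Their bounds are $n/t$ in general, and $\sqrt{2n}/t$ for reversible chains when $t\ge4n+4$. Both are sharp up to constants.

I know of no earlier approximation lower bound near $p^{-s/2}$ that is valid for all of $\mathrm{PH}_p$. Counting parameters suggests only $p^{-s}$.

### 1.2 New results

For $s>0$ we use the Hölder–Zygmund norm on $[0,1]$,
$$\|z\|_s=\|z\|_\infty+\sup_{\delta>0}\delta^{-s}\omega_{\lfloor s\rfloor+1}(z,\delta),$$
where $\omega_m$ is the $m$th modulus of smoothness. For non-integer $s$ it is equivalent to the usual $C^s$ norm.

**Targets.** Fix $s,\alpha,M>0$, $\kappa\in(0,\alpha)$, and a clock $\Lambda_0$ with $\lambda_0\in C^\infty(0,\infty)$. Write $u=e^{-\Lambda_0(y)}$. Let $\mathcal F$ be the class of distributions with
$$\bar F(y)=u^\alpha W(u),$$
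where $W\in C^1[0,1]$ satisfies
$$W(1)=1,\qquad \|W'\|_s\le M,\qquad w:=\alpha W+uW'\ge\kappa .$$
The density is $f(y)=\lambda_0(y)u^\alpha w(u)$. Also $W(u)=\int_0^1w(uv)v^{\alpha-1}dv\ge\kappa/\alpha$.

For example, take $\Lambda_0=\log(1+y)$. Consider any density that is positive and locally $C^s$ on $[0,\infty)$ and equals $c(y+b)^{-\alpha-1}$ for large $y$. Its distribution belongs to $\mathcal F$ for suitable $M$ and $\kappa$.

**Fitted clocks.** The lower bound allows the clock to be fitted too. Let $I=[y_0,y_1]$ with $0<y_0<y_1$, and put
$$\psi_\Lambda=\frac{\Lambda-\Lambda(y_0)}{\Lambda(y_1)-\Lambda(y_0)}:I\to[0,1].$$
A family $\mathcal L$ of clocks is *admissible on $I$* if there are $K>1$ and $r>s+1$ such that every $\Lambda\in\mathcal L$ satisfies
$$\Lambda(y_1)\le K\Lambda(y_0),\qquad K^{-1}\le\psi_\Lambda'\le K,\qquad \|\psi_\Lambda\|_{C^r(I)}\le K .$$

The family $\{\Lambda_0\}$ is admissible. So are the family of all matrix-Pareto clocks ($\theta>0$) and the family of matrix-Weibull clocks with $0<\beta\le\beta_1$. In these two cases $\Lambda(y_1)/\Lambda(y_0)$ is at most $y_1/y_0$ and $(y_1/y_0)^{\beta_1}$ respectively. The ratio $\lambda(y)/\lambda(y_0)$ equals $(\theta+y_0)/(\theta+y)$ or $(y/y_0)^{\beta-1}$. On $I$ it is bounded above and below, with bounded derivatives of each order, uniformly in the parameter.

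**Theorem 1 (sharp rates).**

**(a)** There is $C=C(s,\alpha,M,\kappa)$ such that for every $F\in\mathcal F$ and $p\ge2$, some $G\in\mathrm{IPH}_p(\Lambda_0)$ satisfies
$$\sup_{y>0}\Big|\frac{g(y)}{f(y)}-1\Big|\le C(p\log p)^{-s/2},\qquad \sup_{y>0}\Big|\frac{\bar G(y)}{\bar F(y)}-1\Big|\le C(p\log p)^{-(s+1)/2}.$$
One can take $T$ bidiagonal with rates $\alpha,\alpha+1,\dots,\alpha+p-1$, so that only $\pi$ depends on $F$.

**(b)** Let $\mathcal L$ be admissible on $I$. There are a single $F\in\mathcal F$ and $c>0$ such that for all $p\ge2$, $\Lambda\in\mathcal L$ and $G\in\mathrm{IPH}_p(\Lambda)$,
$$\int_I|f-g|\ge c(p\log p)^{-s/2},\qquad \sup_I|F-G|\ge c(p\log p)^{-(s+1)/2}.$$

The errors in (a) dominate those in (b). So the worst-case error over $\mathcal F$ has exact order $(p\log p)^{-s/2}$ in total variation and in relative density error. It has exact order $(p\log p)^{-(s+1)/2}$ in Kolmogorov distance and in relative tail error. Fitting a general matrix $T$, or the scale or shape of the clock, improves the worst case by at most a constant factor.

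For non-integer $s$, the condition $r>s+1$ cannot be weakened to $r=s+1$. The clocks $-\log\bar F$, $F\in\mathcal F$, would then be admissible, and one phase would represent every target exactly.

Part (b) rests on two structural results, which I also believe to be new. Write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values. Let $\Gamma[\phi]$ be the Hankel operator on $L^2(0,\infty)$ with kernel $\phi(x+y)$.

**Theorem 2.** For $H\in\mathrm{PH}_p$, $t>0$ and integers $k,L\ge1$,
$$\sigma_k\big(\Gamma[h^{(L)}(t+\cdot)]\big)\le\Big(\frac{11\,pL}{kt}\Big)^L .$$

An *exponential polynomial of order at most $d$* is a function $\sum_jP_j(t)e^{z_jt}$, with $z_j\in\mathbb C$ and polynomials $P_j$ such that $\sum_j(1+\deg P_j)\le d$. Every $H\in\mathrm{PH}_p$ has order at most $p+1$. On a window of fixed ratio, its effective order is only about $\sqrt p$.

**Theorem 3.** There is an absolute constant $C_0$ with the following property. Let $H\in\mathrm{PH}_p$, $t>0$, $K>1$ and $0<\varepsilon\le1/e$. Then $H$ is uniformly within $\varepsilon$, on $[t,Kt]$, of a real exponential polynomial of order at most $C_0\sqrt{Kp\log(1/\varepsilon)}$.

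Theorem 2 also improves the bound $t\,h(t)\le p$ to the correct order, without any reversibility assumption.

**Corollary 4.** If $H\in\mathrm{PH}_p$, then $t\,h(t)\le30\sqrt p$ for all $t>0$.

For the Erlang law of order $p$ we have $\sup_t t\,h(t)\sim\sqrt{p/2\pi}$, so this order is optimal.

### 1.3 Classical results used

Besides elementary facts on singular values, we use the following.

**(J)** *Jackson's theorems* [5, Chapter 7]. Let $E_d(z)$ be the error of best uniform approximation by polynomials of degree at most $d$ on an interval of length $\ell$. Then $E_d(z)\le C_m\,\omega_m(z,\ell/d)$ for $d\ge m$. If $z\in C^1$, then $E_d(z)\le C\ell d^{-1}E_{d-1}(z')$ for $d\ge1$.

**(AAK)** *Adamjan–Arov–Krein and Kronecker* [1, 8]. Call an exponential polynomial *decaying* if all $\operatorname{Re}z_j<0$. If $\phi$ is decaying and $k\ge1$, there is a decaying exponential polynomial $\phi_0$ of order less than $k$ with $\|\Gamma[\phi-\phi_0]\|\le\sigma_k(\Gamma[\phi])$.

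**(R)** *Resistance metric* [11]. Effective resistance in a finite connected network satisfies the triangle inequality.

**(W)** *Warren* [19]. If $n\ge v$, then $n$ real polynomials of degree at most $2$ in $v$ variables realise at most $(8en/v)^v$ sign patterns in $\{\pm1\}^n$.

**(KT)** *Kolmogorov–Tikhomirov* [12]. For $\delta\le1$, a bounded subset of $C^r(I)$ can be partitioned into at most $\exp(C\delta^{-1/r})$ sets of uniform diameter at most $\delta$.

## 2. The upper bound

For a polynomial $P$ of degree at most $n$, define its Bernstein coefficients by
$$P(u)=\sum_{k=0}^nb_{k,n}(P)\binom nku^k(1-u)^{n-k}.$$
In this section $\|\cdot\|$ is the supremum norm on $[0,1]$.

**Lemma 5.** If $\deg P\le d\le n/2$, then $|b_{k,n}(P)|\le Ce^{2d^2/n}\|P\|$ for all $k$, with $C$ absolute.

*Proof.* For $k=0,n$ the coefficients are $P(0)$ and $P(1)$. Let $0<k<n$ and $x=k/n$.

Put $\tilde P(a,b)=(a+b)^dP(a/(a+b))$. Define a homogeneous polynomial $\Phi$ of degree $2d$ by
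$$\Phi(\zeta+i\xi,\zeta-i\xi)=\tilde P(\xi^2,\zeta^2).$$
Since $\Phi(e^{i\vartheta},e^{-i\vartheta})=P(\sin^2\vartheta)$, homogeneity gives $|\Phi|\le\|P\|$ on the unit torus. The maximum principle and homogeneity then give
$$|\tilde P(\xi^2,\zeta^2)|\le\|P\|\max_\pm|\zeta\pm i\xi|^{2d}\qquad(\xi,\zeta\in\mathbb C).$$

For $|\theta|\le\pi$ take $a=xe^{i\theta}$, $b=1-x$ and $\nu=2\sqrt{x(1-x)}\,|\sin(\theta/2)|$. The last bound gives $|\tilde P(a,b)|\le(1+\nu)^d\|P\|$. Also $|a+b|^2=1-\nu^2$. Extract the $k$th Fourier coefficient from the identity
$$\sum_jb_{j,n}(P)\binom nja^jb^{n-j}=(a+b)^{n-d}\tilde P(a,b).$$
Using $n-d\ge n/2$ and $d\nu\le2d^2/n+n\nu^2/8$, we obtain
$$|b_{k,n}(P)|\binom nkx^k(1-x)^{n-k}\le\frac{\|P\|e^{2d^2/n}}{2\pi}\int_{-\pi}^\pi e^{-n\nu^2/8}d\theta\le\frac{C\|P\|e^{2d^2/n}}{\sqrt{nx(1-x)}}.$$
By Stirling's formula, $\binom nkx^k(1-x)^{n-k}\ge c/\sqrt{nx(1-x)}$. ∎

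For the rest of this section, constants depend only on $s,\alpha,M,\kappa$.

**Lemma 6.** Let $F\in\mathcal F$ and $d\ge s+2$. There is a polynomial $P_d$ of degree at most $d$ with
$$P_d(1)=1,\qquad \|W-P_d\|\le Cd^{-s-1},\qquad\|W'-P_d'\|\le Cd^{-s}.$$

*Proof.* This is standard simultaneous approximation. By (J), choose $Q$ of degree at most $d$ with $\|W'-Q'\|\le\varepsilon:=Cd^{-s}$. Extend $z=W-Q$ by constants to an $\varepsilon$-Lipschitz function on $[-2,2]$.

Convolve $\theta\mapsto z(2\cos\theta)$ with a Jackson kernel of degree at most $d$. This kernel is even and nonnegative, has integral $1$, and has first absolute moment $O(1/d)$. The result has the form $\tilde z(2\cos\theta)$ for a polynomial $\tilde z$ of degree at most $d$. It is $2\varepsilon$-Lipschitz in $\theta$, and $\|z-\tilde z\|\le C\varepsilon/d$.

When $2\cos\theta\in[0,1]$ we have $|\sin\theta|\ge\sqrt3/2$, so $\|\tilde z'\|\le2\varepsilon$. Take $P_d=Q+\tilde z+z(1)-\tilde z(1)$. ∎

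**Proof of Theorem 1(a).** Put $n=p-1$ and $w_d=\alpha P_d+uP_d'$. Then $\deg w_d\le d$ and $\|w-w_d\|\le Cd^{-s}$. We first show that $w_d$ has nonnegative Bernstein coefficients of degree $n$ for some $d$ of order $\sqrt{n\log n}$.

Let $d_j=2^jd_0$, where $d_0$ is a constant chosen below. For large $n$, let $J$ be maximal with $d_J^2\le\frac s{16}n\log n$. Then $d_J\le n/2$. Apply Lemma 5 to the differences $w_{d_j}-w_{d_{j-1}}$:
$$|b_{k,n}(w_{d_J}-w_{d_0})|\le C\sum_{j=1}^Jd_j^{-s}e^{2d_j^2/n}\le C'd_0^{-s}+C'n^{-s/2+s/8}.$$
The two terms come from $d_j\le\sqrt n$ and $d_j>\sqrt n$ respectively, and $C'$ does not depend on $d_0$.

Fix $d_0$ so large that $C'd_0^{-s}\le\kappa/4$ and $w_{d_0}\ge3\kappa/4$. For fixed $l$,
$$b_{k,n}(u^l)=\binom kl\Big/\binom nl=(k/n)^l+O(1/n).$$
The polynomial $w_{d_0}$ has bounded degree and bounded coefficients. Hence $b_{k,n}(w_{d_0})\ge3\kappa/4-O(1/n)$, uniformly in $k$ and $F$. It follows that all $b_{k,n}(w_{d_J})$ are positive once $n\ge n_0(s,\alpha,M,\kappa)$.

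Write $d=d_J$ and define $\bar H(t)=e^{-\alpha t}P_d(e^{-t})$. Then $\bar H(0)=1$. Moreover $h(t)=e^{-\alpha t}w_d(e^{-t})$ is a nonnegative combination of the functions
$$e^{-(\alpha+k)t}(1-e^{-t})^{n-k},\qquad 0\le k\le n.$$
By the beta integral, the $k$th function has Laplace transform $(n-k)!/\prod_{j=k}^n(z+\alpha+j)$. Consider the chain $0\to1\to\dots\to n\to\text{absorption}$, in which state $j$ is left at rate $\alpha+j$. The $k$th function is proportional to its absorption-time density from state $k$. Thus $H\in\mathrm{PH}_p$, with the stated matrix.

For $G=H\circ\Lambda_0$ we have $g/f=w_d(u)/w(u)$ and $\bar G/\bar F=P_d(u)/W(u)$. The bounds follow because $w\ge\kappa$, $W\ge\kappa/\alpha$ and $d\ge c\sqrt{p\log p}$.

For $n<n_0$, use the constant polynomial $1$ in place of $P_d$ and enlarge $C$. ∎

## 3. Singular values of Markov semigroups

Fix a representation $(\pi,T)$. Delete the states that are never visited; this only decreases $p$. Put
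$$A=-T,\qquad q=A\mathbf 1,\qquad m=\pi A^{-1}.$$
Then $m_i>0$ is the expected time spent in state $i$.

Let $\mathcal H$ be $\mathbb R^p$ with the inner product $\langle v,z\rangle=\sum_im_iv_iz_i$. Adjoints and singular values of $p\times p$ matrices refer to $\mathcal H$.

Add a vertex $0$ and extend every vector by $v_0=0$. For distinct $i,j\ge1$, set
$$c_{ij}=m_iT_{ij},\qquad c_{i0}=m_iq_i,\qquad c_{0j}=\pi_j .$$
The identities $mA=\pi$ and $mq=1$ say that $c$ is a circulation on $\{0,\dots,p\}$: inflow equals outflow at every vertex. We have
$$\langle v,Az\rangle=\sum_{i\ne j}c_{ij}v_i(z_i-z_j).\tag{1}$$
Since $c$ is a circulation, this gives
$$\mathcal E(v):=\langle v,Av\rangle=\tfrac12\sum_{i\ne j}c_{ij}(v_i-v_j)^2.\tag{2}$$
Every state leads to $0$, so $S=(A+A^*)/2$ is positive definite. Put $B=S^{-1/2}AS^{-1/2}$.

A bound $\|B\|=O(p)$ is the familiar sector condition obtained from a cycle decomposition (see, e.g., [14]). It is related to the Dmitriev–Dynkin bound on eigenvalues [6]. We need a bound for every singular value.

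**Lemma 7.** $\sigma_k(B)\le8p/k$ for $1\le k\le p$.

*Proof.* Let $R(i,j)=\max\{(v_i-v_j)^2:\mathcal E(v)\le1\}$. This is the effective resistance for the conductances $(c_{ij}+c_{ji})/2$.

If $v^1,\dots,v^p$ is an $\mathcal E$-orthonormal basis, then $R(i,j)=\sum_l(v^l_i-v^l_j)^2$. With (2), this gives Foster's identity [7]:
$$\sum_{i\ne j}c_{ij}R(i,j)=2p.\tag{3}$$

Decompose $c$ as a sum of simple directed cycles $\gamma$ with weights $a_\gamma>0$. Fix a base vertex on each cycle. Mark each vertex independently with probability $\rho=k/(4p)$.

For a vertex $i$ of $\gamma$, let $i_\gamma$ be the first marked vertex met when going backwards along $\gamma$ from $i$, counting $i$ itself. If $\gamma$ has no marked vertex, let $i_\gamma$ be its base vertex. Define the nonnegative quadratic form
$$Q(v)=\sum_\gamma a_\gamma\sum_{i\in\gamma}(v_i-v_{i_\gamma})^2 .$$

Suppose that $v$ vanishes at all marked vertices. Then on each cycle $v_{i_\gamma}$ does not depend on $i$. The increments of $z$ sum to zero around a cycle, so (1) becomes
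$$\langle v,Az\rangle=\sum_\gamma a_\gamma\sum_{(i,j)\in\gamma}(v_i-v_{i_\gamma})(z_i-z_j).$$
By Cauchy–Schwarz and (2), for such $v$ and all $z$,
$$\langle v,Az\rangle^2\le2Q(v)\,\mathcal E(z).\tag{4}$$

The trace of $Q$ relative to $\mathcal E$ is
$$\operatorname{tr}Q=\sum_lQ(v^l)=\sum_\gamma a_\gamma\sum_{i\in\gamma}R(i_\gamma,i).$$
By (R), $R(i_\gamma,i)$ is at most the sum of $R$ over the edges of the forward arc from $i_\gamma$ to $i$.

Consider an edge $(x_0,x_1)$ of $\gamma$, and let $x_2,x_3,\dots$ be the following vertices in one turn around $\gamma$. This edge lies on the arc ending at $x_l$ only if $x_1,\dots,x_l$ are all unmarked. So the expected number of arcs of $\gamma$ that use it is at most $\sum_{l\ge1}(1-\rho)^l\le1/\rho$. By (3),
$$\mathbb E\operatorname{tr}Q\le2p/\rho=8p^2/k.$$

The number $U$ of marked vertices other than $0$ has mean $k/4$. Thus $4U/k+k\operatorname{tr}Q/(8p^2)$ has mean at most $2$. Fix a marking for which it is at most $2$. Then
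$$U\le k/2,\qquad \operatorname{tr}Q\le16p^2/k.$$

By the singular value decomposition, there is a $k$-dimensional space of vectors $v$ on which
$$\sup_{\mathcal E(z)\le1}\langle v,Az\rangle^2=\|B^*S^{1/2}v\|^2\ge\sigma_k(B)^2\mathcal E(v).$$
Those that vanish at the marked vertices form a subspace of dimension at least $k/2$. On this subspace, (4) gives $Q\ge\frac12\sigma_k(B)^2\mathcal E$. Hence
$$\tfrac k4\,\sigma_k(B)^2\le\operatorname{tr}Q\le16p^2/k.\qquad∎$$

**Lemma 8.** For $t>0$, $L\ge1$ and $1\le k\le p$,
$$\sigma_k(A^Le^{-tA})\le\Big(\frac{4e\,pL}{kt}\Big)^L.$$

*Proof.* For an operator $Z$ on $\mathcal H$, write $D_k(Z)=(\sigma_1(Z)\cdots\sigma_k(Z))^{1/k}$. Then $D_k(Z)^k$ is the norm of the $k$th exterior power of $Z$, so $D_k$ is submultiplicative. Also $D_k(Z)^k$ is the maximum of $|\det(Y^*ZX)|$ over isometries $X,Y:\mathbb R^k\to\mathcal H$.

For arbitrary linear maps $X,Y:\mathbb R^k\to\mathcal H$, polar decomposition and the arithmetic–geometric mean inequality give
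$$|\det(Y^*BX)|^{1/k}\le D_k(B)\big(\det X^*X\,\det Y^*Y\big)^{1/(2k)}\le\frac{D_k(B)}k\|X\|_{\rm HS}\|Y\|_{\rm HS}.\tag{5}$$
By Lemma 7 and $k!\ge(k/e)^k$, we have $D_k(B)\le8ep/k$.

Now let $X,Y$ be isometries. Put $X_x=S^{1/2}e^{-xA}X$ and $Y_x=S^{1/2}e^{-xA^*}Y$. We have
$$\frac d{dx}\|e^{-xA}v\|^2=-2\|S^{1/2}e^{-xA}v\|^2,$$
and the same holds with $A^*$ in place of $A$. Therefore
$$\int_0^\infty\|X_x\|_{\rm HS}^2dx=\int_0^\infty\|Y_x\|_{\rm HS}^2dx=k/2 .$$

For every $x\in[0,t]$,
$$Y^*Ae^{-tA}X=Y_{t-x}^*BX_x.$$
Apply (5), integrate over $x\in[0,t]$, and use Cauchy–Schwarz. This gives
$$t\,|\det(Y^*Ae^{-tA}X)|^{1/k}\le D_k(B)/2.$$
Hence $D_k(Ae^{-tA})\le4ep/(kt)$. Finally,
$$\sigma_k(A^Le^{-tA})\le D_k\big((Ae^{-tA/L})^L\big)\le D_k(Ae^{-tA/L})^L.\qquad∎$$

**Proof of Theorem 2.** Define $\mathcal O:\mathcal H\to L^2(0,\infty)$ and $\mathcal C:L^2(0,\infty)\to\mathcal H$ by
$$(\mathcal Ov)(x)=\pi e^{-xA}v,\qquad\mathcal C\phi=\int_0^\infty\phi(y)e^{-yA}q\,dy .$$
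Since $h(t)=\pi e^{-tA}q$,
$$\Gamma[h^{(L)}(t+\cdot)]=(-1)^L\,\mathcal O\,A^Le^{-tA}\,\mathcal C .$$
This operator has rank at most $p$, and $4e<11$. By Lemma 8, it suffices to show that $\mathcal O$ and $\mathcal C$ are contractions.

The row $\pi e^{-xA}$ is a subprobability vector, and its integral over $x$ is $m$. Cauchy–Schwarz gives $\int(\mathcal Ov)^2\le\sum_im_iv_i^2$.

Each $h_i(y)=(e^{-yA}q)_i$ is a probability density, and $\sum_im_ih_i(y)=\pi e^{-yA}\mathbf 1\le1$. Hence
$$\|\mathcal C\phi\|^2\le\sum_im_i\int\phi^2h_i\le\int\phi^2.\qquad∎$$

**Proof of Corollary 4.** By scaling we may take $t=2$. Let $\Gamma_0$ and $\Gamma_1$ be the finite-rank operators on $L^2(0,1)$ with kernels $h(1+x+y)$ and $h'(1+x+y)$. Then $\|\Gamma_0\|\le\int h=1$. Theorem 2 gives $\sigma_k(\Gamma_1)\le11p/k$.

Let $V\phi(x)=\int_0^x\phi$ be the Volterra operator. Its singular values are $\sigma_k(V)=2/(\pi(2k-1))\le1/k$. The operator $\Gamma_0-V\Gamma_1$ has kernel $h(1+y)$, so its rank is at most one. Therefore
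$$\sigma_{2k+1}(\Gamma_0)\le\sigma_{2k}(\Gamma_0)\le\sigma_{2k-1}(V\Gamma_1)\le\sigma_k(V)\sigma_k(\Gamma_1)\le11p/k^2 .$$

Composing $\Gamma_0$ with the reflection $x\mapsto1-x$ gives the kernel $h(2-x+y)$, whose trace is $h(2)$. Thus
$$h(2)\le\sum_k\sigma_k(\Gamma_0)\le1+2\sum_{k\ge1}\min(1,11p/k^2)\le1+4\sqrt{11p}\le15\sqrt p.\qquad∎$$

## 4. Proof of Theorem 3

By scaling we may take $t=1$. Put $L=\lceil\log(1/\varepsilon)\rceil\le2\log(1/\varepsilon)$. If $L\ge p$, then $H$ itself has order at most $p+1\le2\sqrt{pL}$. So assume $L<p$.

Let $k\ge2$ be an integer, chosen below, and put $\sigma=(11pL/k)^L$. By Theorem 2 and (AAK), there is a decaying exponential polynomial $\phi_0$ of order less than $k$ with
$$\|\Gamma[h^{(L)}(1+\cdot)-\phi_0]\|\le\sigma.$$
Replace $\phi_0$ by its real part. This preserves the inequality and leaves the order at most $2k$.

Let $\phi_1$ be the decaying exponential polynomial with $\phi_1^{(L+1)}=\phi_0$. It is real and has the same order as $\phi_0$. Put
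$$Z(x)=H(1+x)-\phi_1(x),\qquad Y=Z^{(L-1)}.$$
Then $\|\Gamma[Y'']\|\le\sigma$. For $x\ge0$ and $\delta>0$,
$$|Y(x+2\delta)-2Y(x+\delta)+Y(x)|=\big|\langle 1_{[x,x+\delta]},\Gamma[Y'']1_{[0,\delta]}\rangle_{L^2}\big|\le\sigma\delta .$$
Hence $\omega_2(Y,\delta)\le\sigma\delta$.

Work on $[0,K]$. Apply the second inequality of (J) $L-1$ times, and then the first with $m=2$. For an absolute constant $C\ge1$,
$$E_{k+L-1}(Z)\le\Big(\frac{CK}k\Big)^{L-1}E_k(Y)\le\Big(\frac{CK}k\Big)^L\sigma=\Big(\frac{11CKpL}{k^2}\Big)^L .$$
With $k=\lceil\sqrt{11eCKpL}\,\rceil$, this is at most $e^{-L}\le\varepsilon$.

So on $[0,K]$ the function $H(1+\cdot)$ is within $\varepsilon$ of $\phi_1$ plus a real polynomial of degree less than $k+L$. This sum has order at most $3k+L$. Since $L<p$, that is $O(\sqrt{KpL})$. ∎

## 5. The lower bound

We follow Warren's method of counting sign patterns [19]. The terms of a linear recurrence have high degree in its coefficients, so a direct application would lose a logarithm. The next lemma avoids this by using more variables and degree $2$.

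**Lemma 9.** For every integer $J\ge1$ there is $\tau>0$ such that the following holds for all large $n$. Fix indices $l(1),\dots,l(n)\in\{0,\dots,Jn-1\}$ and reals $b_1,\dots,b_n$. Assign to a real sequence $(x_l)_{l\ge0}$ the pattern in $\{\pm1\}^n$ whose $i$th entry is $+1$ exactly when $x_{l(i)}>b_i$. Then the sequences that satisfy some real recurrence
$$x_{l+d}=\sum_{a=0}^{d-1}\beta_ax_{l+a}\quad(l\ge0),\qquad d=\lfloor\tau n\rfloor,$$
produce at most $e^{n/32}$ patterns in total.

*Proof.* Take $\tau\le1$, and put $N=Jn$ and $b=\lceil\sqrt{Nd}\,\rceil$. Reducing $z^{kb}$ modulo the characteristic polynomial of the recurrence gives reals $\beta_{k,a}$ with
$$x_{kb+l}=\sum_{a=0}^{d-1}\beta_{k,a}x_{l+a}\qquad(0\le l<b,\ 0\le k\le N/b).$$
Regard $x_0,\dots,x_{b+d-2}$ and the $\beta_{k,a}$ as free variables. Their number $v$ satisfies
$$v\le b+d-1+d(N/b+1)\le4\sqrt{Nd}\le4\sqrt{J\tau}\,n .$$

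Each $x_{l(i)}-b_i$ is the value of a fixed polynomial of degree at most $2$ in these variables. Choose one witness for each pattern, and subtract a sufficiently small positive constant from all $n$ polynomials. Every pattern then becomes a strict sign pattern. By (W), there are at most $(8en/v)^v$ of them.

Since $\theta\log(8e/\theta)\to0$ as $\theta\to0$, this bound is at most $e^{n/32}$ when $\tau$ is small enough. ∎

**Proof of Theorem 1(b).** Constants may now depend on $\mathcal F$, $I$, $K$ and $r$. For a function $Z$ and an interval $\Delta=[a,b]$, write $Z(\Delta)=Z(b)-Z(a)$.

*Step 1: a random target.* Fix $\varphi\in C_c^\infty(0,1)$ with $\varphi'=1$ on $[1/4,3/4]$. Let $\xi_{ji}$, for $j\ge1$ and $1\le i\le2^j$, be independent uniform signs. With $n=2^j$, put
$$D_j(y)=n^{-s-1}\sum_{i=1}^n\xi_{ji}\,\varphi\Big(\frac{n(y-y_0)}{|I|}-i+1\Big).$$
For a small constant $\eta>0$, define
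$$F=1-e^{-\alpha\Lambda_0}+\eta\sum_{j\ge1}D_j .$$

This corresponds to $W=1+\eta\sum_jW_j$, where $W_j(u)=-u^{-\alpha}D_j(y(u))$. The $W_j$ are supported in a fixed compact subinterval of $(0,1)$, on which $y(u)$ is smooth. Hence $\|W_j^{(l)}\|_\infty\le C_l2^{j(l-s-1)}$ for every $l\ge0$. With $m=\lfloor s\rfloor+1>s$,
$$\sum_j\omega_m(W_j',\delta)\le C\sum_j2^{-js}\min\{1,(2^j\delta)^m\}\le C'\delta^s .$$
So $\|W'\|_s=O(\eta)$ and $w=\alpha+O(\eta)$.

Fix $\eta$ so small that $F\in\mathcal F$ for every choice of signs. The functions $F_j=F-\eta D_j$ have a common Lipschitz constant $C_1$ on $I$. Note that $F_j$ is independent of the vector $\xi_j=(\xi_{ji})_i$.

*Step 2: test intervals.* Let $J=\lceil8K/|I|\rceil$, and take $\tau$ from Lemma 9. For large $n=2^j$, put
$$\varepsilon_n=\frac{\eta\,n^{-s-1}}{5KJ|I|},\qquad\delta_n=\frac{\varepsilon_n}{2C_1}.$$
Each $\Lambda\in\mathcal L$ defines a grid $z_l=\psi_\Lambda^{-1}(l/(Jn))$, $0\le l\le Jn$. Its spacings lie between $1/(KJn)$ and $|I|/(8n)$. The values $\Lambda(z_l)$ form an arithmetic progression.

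By (KT), we can partition $\mathcal L$ into at most $\exp(Cn^{(s+1)/r})=e^{o(n)}$ classes within which the functions $\psi_\Lambda$ differ by at most $\delta_n/K$. Within a class, corresponding grid points then differ by at most $\delta_n$.

Fix a class and a representative of it, with grid $(z_l^\circ)$. Divide $I$ into $n$ equal cells. Choose $l(i)$ so that $[z^\circ_{l(i)},z^\circ_{l(i)+1}]$ contains the midpoint of the $i$th cell. Put
$$b_i=F_j\big([z^\circ_{l(i)},z^\circ_{l(i)+1}]\big).$$

For any $\Lambda$ in this class, let $\Delta_i=[z_{l(i)},z_{l(i)+1}]$. For large $n$ we have $\delta_n\le|I|/(8n)$, so $\Delta_i$ lies in the middle half of the $i$th cell. In particular the $\Delta_i$ are disjoint.

On $\Delta_i$ we have $D_j'=\xi_{ji}n^{-s}/|I|$, and hence $\eta\,\xi_{ji}D_j(\Delta_i)\ge5\varepsilon_n$. Also $|F_j(\Delta_i)-b_i|\le2C_1\delta_n=\varepsilon_n$. Therefore
$$\xi_{ji}\big(F(\Delta_i)-b_i\big)\ge4\varepsilon_n\qquad(1\le i\le n).\tag{6}$$

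*Step 3: choosing the signs.* Call level $j$ *bad* if, for some class, $\xi_j$ differs in at most $n/4$ places from one of the patterns of Lemma 9 for that class's $l(i)$ and $b_i$. This is a semialgebraic condition on $\xi_j$ and the $b_i$, so it defines a measurable event.

Condition on the signs at all other levels. This fixes the $b_i$ for every class. By Hoeffding's inequality, $\xi_j$ differs from a given pattern in at most $n/4$ places with probability at most $e^{-n/8}$. Hence
$$\mathbb P(j\text{ is bad})\le e^{o(n)+n/32-n/8}.$$
By Borel–Cantelli, almost surely only finitely many levels are bad. Fix such a choice of signs. This fixes $F$.

*Step 4: conclusion.* Put $C_2=C_0\sqrt{K(s+2)}/\tau$. For large $p$, choose $n=2^j$ with
$$C_2\sqrt{p\log p}\le n<2C_2\sqrt{p\log p}.$$
If $p$ is large enough, level $j$ is not bad and $1\le\log(1/\varepsilon_n)\le(s+2)\log p$.

Let $G=H\circ\Lambda$, with $H\in\mathrm{PH}_p$ and $\Lambda\in\mathcal L$. We have $\Lambda(I)\subset[\Lambda(y_0),K\Lambda(y_0)]$. By Theorem 3, there is a real exponential polynomial $\phi$ of order at most $d=\lfloor\tau n\rfloor$ with $|H-\phi|\le\varepsilon_n$ on $\Lambda(I)$.

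Let $x_l$ be the successive increments of $\phi$ along the arithmetic progression $\Lambda(z_0),\Lambda(z_1),\dots$, continued indefinitely. This sequence satisfies a real linear recurrence of order $d$, and
$$|x_{l(i)}-G(\Delta_i)|\le2\varepsilon_n .$$

Suppose $|F(\Delta_i)-G(\Delta_i)|\le\varepsilon_n$. Then (6) gives $\xi_{ji}(x_{l(i)}-b_i)\ge\varepsilon_n>0$, so the pattern of $(x_l)$ agrees with $\xi_j$ in position $i$. Since level $j$ is not bad, it follows that
$$|F(\Delta_i)-G(\Delta_i)|>\varepsilon_n\quad\text{for more than }n/4\text{ indices }i.$$

The $\Delta_i$ are disjoint subintervals of $I$. Consequently
$$\int_I|f-g|\ge\frac{n\varepsilon_n}4\ge c(p\log p)^{-s/2},\qquad\sup_I|F-G|\ge\frac{\varepsilon_n}2\ge c(p\log p)^{-(s+1)/2}.$$

This proves (b) for large $p$. The classes $\mathrm{PH}_p$ increase with $p$, so the finitely many remaining values follow after decreasing $c$. ∎
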